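\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\WIND}{\operatorname{wind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Perfect tilings of non-compact regions]{Locally finite tilings of non-compact regions by equilateral triangles can be made perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A \subseteq \R^2$ be non-compact with connected interior. We prove that if $A$ has a tiling by equilateral triangles that is locally finite in $A$, then it has such a tiling by triangles of pairwise different sizes. This determines all convex sets with a locally finite tiling by mutually incongruent equilateral triangles. The method also allows us to prescribe the sizes: the plane has a locally finite tiling consisting of exactly one equilateral triangle of each positive rational side length. The tiles are obtained by discretizing Schwarz--Christoffel maps.
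\end{abstract}

\maketitle


\section{Introduction and main results}

\emph{Which planar sets can be tiled by equilateral triangles, no two of the same size, without the tiles piling up anywhere in the set?} We answer this question for all non-compact sets with connected interior.

A \emph{packing} is a family of sets with pairwise disjoint interiors, and it is a \emph{tiling} of its union. The \emph{size} of an equilateral triangle is its side length. A packing or tiling by equilateral triangles is \emph{perfect} if no size occurs twice. A family is \emph{locally finite in $A$} if each point of $A$ has a neighbourhood that meets only finitely many of its members, and \emph{locally finite} if this holds with $A=\R^2$. For a tiling of a closed set $A$ the two notions agree.

The search for perfect tilings by equilateral triangles goes back to \cite{brooks1940,tutte1948}; see also \cite[Exercise~2.4.10]{gruenbaum1987} and \cite[Section~C11]{croft1991}. It has produced two basic obstructions.

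\begin{theorem}\label{thm_old}
Let $\mathcal{T}$ be a perfect tiling of a convex set by at least two equilateral triangles.

{\bf (a) } $\mathcal{T}$ is infinite \cite{tutte1948,buchman1981,tuza1991}.

{\bf (b) } The infimum of the sizes of the tiles is zero \cite[Theorem~2]{richter-wirth}.
\end{theorem}

Part (b), due to Richter and Wirth, strengthens a theorem of Scherer \cite{scherer1983}. For the whole plane it was found independently by Pach and Tardos \cite{pach2018}. On the positive side, Klaassen \cite{klaassen1995} gave a perfect spiral tiling of the punctured plane, and Richter \cite{richter2012,richter2018} proved that every set that can be tiled by equilateral triangles can be tiled perfectly if the tiles are allowed to accumulate. Richter and Wirth \cite[Problem~3]{richter-wirth} asked whether some unbounded convex set has a locally finite perfect tiling; for the plane the question is also raised in \cite{pach2018}.

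Our main result is the locally finite counterpart of Richter's theorem. By Theorem~\ref{thm_old}(a) it fails for compact sets, but compactness is the only obstacle.

\begin{theorem}\label{thm_main}
For a non-compact set $A \subseteq \R^2$ with connected interior, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ has a tiling, locally finite in $A$, by compact convex polygons whose sides are parallel to the sides of one fixed equilateral triangle.
\item[(ii)] $A$ has a tiling, locally finite in $A$, by equilateral triangles.
\item[(iii)] $A$ has a perfect tiling, locally finite in $A$, by equilateral triangles.
\end{itemize}
\end{theorem}

The set may have infinitely many holes, arbitrarily narrow passages and sides of incommensurable lengths. For convex sets we obtain a complete answer to the problem of Richter and Wirth.

\begin{theorem}\label{thm_convex}
A convex set has a locally finite perfect tiling by at least two equilateral triangles if and only if it is one of the following closed sets (see Figure~\ref{fig_convex}): the plane, a half-plane, a strip, a wedge of angle $\frac{\pi}{3}$ or $\frac{2\pi}{3}$, or an unbounded convex polygon whose inner angles are $\left(\frac{2\pi}{3},\frac{2\pi}{3}\right)$, $\left(\frac{\pi}{3},\frac{2\pi}{3}\right)$ or $\left(\frac{2\pi}{3},\frac{2\pi}{3},\frac{2\pi}{3}\right)$.
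\end{theorem}

\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=.23,yscale=.398]
\fill[black!15]
  (0,0) -- (5,0) -- (5,3) -- (0,3) -- cycle
  (7,0) -- (12,0) -- (12,3) -- (7,3) -- cycle
  (14,0) -- (20,0) -- (20,3) -- (17,3) -- cycle
  (25,0) -- (28,0) -- (28,3) -- (22,3) -- cycle
  (31,0) -- (36,0) -- (36,3) -- (32,3) -- (30,1) -- cycle
  (38,0) -- (44,0) -- (44,3) -- (41,3) -- cycle
  (47,0) -- (52,0) -- (52,3) -- (48,3) -- (46,1) -- cycle;
\draw[thick]
  (0,0) -- (5,0)
  (7,0) -- (12,0) (7,3) -- (12,3)
  (20,0) -- (14,0) -- (17,3)
  (28,0) -- (25,0) -- (22,3)
  (36,0) -- (31,0) -- (30,1) -- (32,3)
  (44,0) -- (38,0) -- (41,3) -- (44,3)
  (52,0) -- (47,0) -- (46,1) -- (48,3) -- (52,3);
\end{tikzpicture}
\end{center}
\caption{The convex sets other than $\R^2$ in Theorem~\ref{thm_convex}.}
\label{fig_convex}
\end{figure}

Henle and Henle \cite{henle2008} tiled the plane with exactly one square of each positive integer side length. Scherer's theorem forbids this for equilateral triangles, and they asked instead for a tiling by all rational equilateral triangles in which no tile has infinitely many neighbours. The case $\Lambda=\mathbb{Q}$ of the next theorem provides one.

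\begin{theorem}\label{thm_sizes}
Let $C$ be the plane, a closed half-plane or a closed wedge of angle $\frac{\pi}{3}$ or $\frac{2\pi}{3}$, and let $\Lambda$ be a countable additive subgroup of $\R$. Then $C$ has a locally finite tiling consisting of exactly one equilateral triangle of each size in $\Lambda \cap (0,\infty)$ if and only if $\Lambda$ is not cyclic.
\end{theorem}

Tiles and accumulation points can be prescribed as well. We call equilateral triangles \emph{aligned} if their sides have the same three directions.

\begin{theorem}\label{thm_further}
{\bf (a) } A locally finite perfect packing of aligned equilateral triangles extends to a locally finite perfect tiling of $\R^2$, provided that the complement of its union has no bounded component.

{\bf (b) } Every open set $U \subseteq \R^2$ has a perfect tiling by equilateral triangles that is locally finite in $U$.

{\bf (c) } Let $P$ be a finite union of aligned equilateral triangles such that $\INT P$ is connected, and let $z \in \INT P$. Then $P$ has a perfect tiling by at least two equilateral triangles that is locally finite in $P \setminus \{z\}$.
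\end{theorem}

By (c), a single accumulation point is enough to overcome Theorem~\ref{thm_old}(a). Compact sets that are not convex may have finite perfect tilings, and our method does not address them.

\begin{problem}
Which compact polygons have a finite perfect tiling by equilateral triangles?
\end{problem}

All our results rest on Proposition~\ref{prop_fill}: a polygon with sides of the three admissible directions can be filled perfectly, apart from a gap inside an arbitrarily small prescribed disc. The gaps are then pushed to infinity, much like the poles in the proof of Runge's theorem. The encoding of tilings by linear equations on a triangulation goes back to Tutte \cite{tutte1948}; we use it in a form close to that of Dr\'apal, H\"am\"al\"ainen and Kala \cite{drapal2010}. Dynnikov and Novikov \cite{dynnikov2003} studied the same equations as discrete Cauchy--Riemann equations, and we use an identity of theirs. Our task is to find a triangulation on which these equations have a solution that fits a given polygon exactly, and enough nearby solutions to separate all sizes. A similar contrast between the compact and the non-compact case occurs in a different problem, that of conformal equilateral triangulations of Riemann surfaces \cite{bishop2021}.


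\section{Proofs}


\subsection{Filling a polygon up to a small disc}

We identify $\R^2$ with $\mathbb{C}$ and put $\omega=\exp(2\pi\mathrm{i}/3)$ and
$$
\ell_c(z)=\tfrac{2}{\sqrt{3}}\operatorname{Im}\left(\omega^{-c}z\right) \quad\mbox{for}\quad c \in \Z_3=\Z/3\Z .
$$
Then $\ell_0+\ell_1+\ell_2=0$, and the level lines of $\ell_c$ have direction $\omega^c$.

Let $\Lambda$ be a dense additive subgroup of $\R$. A \emph{$\Lambda$-line} is a line $\{\ell_c=\lambda\}$ with $\lambda \in \Lambda$. A \emph{$\Lambda$-cell} is a compact convex polygon with non-empty interior whose sides lie on $\Lambda$-lines. A triangular $\Lambda$-cell is called a \emph{$\Lambda$-triangle}; it is equilateral and its size belongs to $\Lambda$. Except for Theorem~\ref{thm_sizes}, only $\Lambda=\R$ is needed.

\begin{proposition}\label{prop_fill}
Let $P$ be a finite union of $\Lambda$-cells such that $\INT P$ is connected, let $D \subseteq P$ be an open disc and let $\varepsilon>0$. Then there is a finite perfect packing of $\Lambda$-triangles of sizes less than $\varepsilon$ that lie in $P$ and cover $P \setminus D$. If $\Lambda=\R$, the sizes can be chosen outside any given countable set.
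\end{proposition}

The proof occupies Subsections~\ref{subsec_col}--\ref{subsec_sol}.


\subsection{Coloured triangulations\label{subsec_col}}

A \emph{coloured triangulation} is a compact oriented surface, possibly with boundary, that is glued from finitely many triangular \emph{faces}, together with a colour $c(v) \in \Z_3$ for each vertex $v$, such that every face has vertices of all three colours. Multiple edges are allowed. A face is \emph{white} if the colours $0,1,2$ appear on it in positive order, and \emph{black} otherwise. Every inner edge separates a white face from a black one.

Let $h$ be a real function on the vertices. We assign to each vertex $v$ the line $L_v=\{\ell_{c(v)}=h(v)\}$, and to each edge $e=uv$ the point $p_e=p_e(h)$ where $L_u$ and $L_v$ meet. This point depends linearly on $h$. For a face $t=uvw$ we put
$$
s_t(h)=h(u)+h(v)+h(w), \qquad T_t(h)=\operatorname{conv}\{p_{uv},p_{vw},p_{wu}\}.
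$$
If $u,v,w$ have the colours $0,1,2$, then
\begin{equation}\label{eq_vertices}
p_{vw}=p_{uv}-s_t(h)\,\omega, \qquad p_{wu}=p_{uv}+s_t(h).
\end{equation}
So $T_t(h)$ is an equilateral triangle of size $|s_t(h)|$, or a point if $s_t(h)=0$. Consequently, if a set $\mathcal{F}$ of faces is connected through common edges, then
\begin{equation}\label{eq_chain}
|p_e(h)-p_{e'}(h)| \le \sum_{t \in \mathcal{F}} |s_t(h)| \quad\mbox{for all edges $e,e'$ of faces in $\mathcal{F}$.}
\end{equation}

Following \cite{dynnikov2003}, we call $h$ \emph{discrete holomorphic} if $s_t(h)=0$ for all black faces $t$. A boundary cycle with consecutive edges $e_1,\ldots,e_r$, traversed with the surface on the left, gives the closed polygonal path $p_{e_1}\ldots p_{e_r}p_{e_1}$. We call it a \emph{boundary path} of $h$. The next lemma is a version with boundary of the passage from linear equations to dissections (cf.\ \cite{tutte1948} and \cite[Theorem~2.1]{drapal2010}).

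\begin{lemma}\label{lem_wind}
Let $h$ be discrete holomorphic and let $z$ lie on none of the lines $L_v$. Then the number of white faces $t$ with $z \in T_t(h)$ is the sum of the winding numbers $\WIND(\gamma,z)$ of the boundary paths $\gamma$ of $h$.
\end{lemma}

\begin{proof}
For a face $t$ with vertices $u,v,w$ in positive order, consider the closed path $p_{uv}p_{vw}p_{wu}p_{uv}$. It is constant if $s_t(h)=0$, in particular if $t$ is black. Otherwise it runs counterclockwise around $T_t(h)$ by (\ref{eq_vertices}), whatever the sign of $s_t(h)$. The number in question is therefore the sum of the winding numbers of all these paths around $z$.

Assign the segment from $p_{uv}$ to $p_{vw}$ to the vertex $v$. The segments assigned to $v$ join up to a path inside $L_v$. This path is closed if $v$ is an inner vertex, and it leads from $p_{e_i}$ to $p_{e_{i+1}}$ if $v$ lies between the boundary edges $e_i$ and $e_{i+1}$. The integral of $d\zeta/(\zeta-z)$ along a path inside $L_v$ depends only on its endpoints. Summation over $v$ gives the claim.
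\end{proof}

On a sphere, a small failure of discrete holomorphy can be repaired at a small cost, with no dependence on the triangulation.

\begin{lemma}[cf.\ {\cite[Section~1]{dynnikov2003}}]\label{lem_sphere}
Let $e_0$ be an edge of a coloured triangulation of the sphere, and let a real number $\sigma_t$ be given for each black face $t$. Then there is a unique function $g$ on the vertices with $p_{e_0}(g)=0$ and $s_t(g)=\sigma_t$ for all black $t$. It satisfies
$$
\sum_{t} s_t(g)^2=2\sum_{t \text{ black}} \sigma_t^2 .
$$
\end{lemma}

\begin{proof}
White and black faces alternate around every vertex, and every edge lies in one face of each kind. Hence every function $g$ satisfies
$$
\sum_{t \text{ white}} s_t(g)^2=\sum_v \frac{\deg v}{2}\,g(v)^2+2\sum_{e=uv} g(u)g(v)=\sum_{t \text{ black}} s_t(g)^2 .
$$
This gives the last claim. Together with (\ref{eq_chain}) it also shows that the linear map $g \mapsto (s_t(g))_{t \text{ black}}$ is injective on the space $\{g: p_{e_0}(g)=0\}$. If there are $B$ black faces, then there are $2B$ faces and $3B$ edges, so Euler's formula gives $B+2$ vertices. Thus that space has dimension $B$, and the map is bijective.
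\end{proof}

To apply Lemma~\ref{lem_sphere} we shall close boundary cycles by \emph{caps}, built as follows. Let $v$ be a vertex of colour $0$ on the cycle, with neighbours $u,u'$ on the cycle. If $c(u) \ne c(u')$, attach a face $uvu'$. Otherwise attach two faces $uvx$ and $xvu'$, where $x$ is a new vertex of the third colour. When this has been done for all such $v$, the new boundary cycle has only the colours $1$ and $2$, and we join it to one new vertex of colour $0$. The cap is a coloured triangulation of a disc, and it depends only on the sequence of colours along the cycle.


\subsection{A conformal map and its variations}

We fix $P$ and $D$ as in Proposition~\ref{prop_fill}, and first cut $\INT P$ open. Its complement has finitely many components, each with interior points. If one of them is bounded, choose a horizontal $\Lambda$-line that meets it and contains no corner of $P$ and no earlier cut. Start at the rightmost point of that component on the line, and cut to the right until the complement is reached again. The cut joins two different components of the complement. So the domain stays connected and the number of these components drops by one.

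After finitely many cuts we have a simply connected domain $\Omega$ with closure $P$. Walking around $\Omega$ counterclockwise, we trace a closed polygonal path with corners $z_1,\ldots,z_n$, indexed modulo $n$. It runs through every cut twice. Since no cut has a free end, the inner angle at $z_j$ is $\alpha_j\pi$ with $\alpha_j \in \left\{\frac13,\frac23,\frac43,\frac53\right\}$. Hence
$$
[z_j,z_{j+1}] \subseteq \{\ell_{c_j}=\lambda_j\} \quad\mbox{with}\quad \lambda_j \in \Lambda \quad\mbox{and}\quad c_j \ne c_{j+1}.
$$

Shrinking $D$, we may assume that $D \subseteq \Omega$. Let $D'$ be the concentric open disc of half the radius. Let $f$ map the open unit disc conformally onto $\Omega$, with $f(0)$ the centre of $D$. By the Schwarz--Christoffel theorem \cite[Chapter~2]{driscoll2002}, $f$ extends continuously to the closed disc, there are points $\zeta_1,\ldots,\zeta_n$ in counterclockwise order on the unit circle such that $f$ maps the arc $I_j$ from $\zeta_j$ to $\zeta_{j+1}$ homeomorphically onto $[z_j,z_{j+1}]$, and
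\begin{equation}\label{eq_SC}
f'(\zeta)=f'(0)\prod_{j=1}^n \left(1-\zeta/\zeta_j\right)^{\alpha_j-1}.
\end{equation}
(The usual proof by reflection is not affected by repeated boundary points.)

We need variations of $f$ that move the $n$ boundary lines independently. The price is a pole at the origin.

\begin{lemma}\label{lem_var}
There is an $n$-dimensional real vector space $W \ni f$ of functions, continuous for $0<|\zeta| \le 1$ and holomorphic for $0<|\zeta|<1$, with the following properties.
\begin{itemize}
\item[(i)] If $F \in W$, then $F'=Rf'$ for some Laurent polynomial $R$.
\item[(ii)] If $F \in W$, then $\ell_{c_j} \circ F$ has a constant value $\lambda_j(F)$ on $I_j$. The map $F \mapsto (\lambda_1(F),\ldots,\lambda_n(F))$ is an isomorphism from $W$ onto $\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu \in \R^n$, and let $z_j'$ be the common point of the lines $\{\ell_{c_{j-1}}=\mu_{j-1}\}$ and $\{\ell_{c_j}=\mu_j\}$. Then $z'_{j+1}-z'_j$ is a real multiple of $\omega^{c_j}$. The restriction of $\omega^{-c_j}f'(\zeta)\,d\zeta$ to $I_j$ is a finite, real, non-zero measure, and these $n$ measures are linearly independent. The Laurent polynomials that are real on the unit circle are dense among the continuous real functions on it. So one of them, $R$, satisfies
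$$
\int_{I_j} R(\zeta)f'(\zeta)\,d\zeta=z'_{j+1}-z'_j \quad\mbox{for}\quad j=1,\ldots,n.
$$
These integrals add up to zero. Hence $Rf'$ has a single-valued primitive $F$ on the punctured disc, which is continuous up to the unit circle by (\ref{eq_SC}). If we normalize it by $F(\zeta_1)=z_1'$, then $F(\zeta_j)=z_j'$ and $\ell_{c_j} \circ F=\mu_j$ on $I_j$ for all $j$.

The vector $(\lambda_1,\ldots,\lambda_n)$ is not zero, because the corners $z_j$ do not all coincide. Extend it to a basis of $\R^n$, and let $W$ be spanned by $f$ and the functions $F$ belonging to the other basis vectors.
\end{proof}

Fix an integer $q \ge 2$ such that
\begin{equation}\label{eq_q}
f\left(\left\{|\zeta| \le 1/q\right\}\right) \subseteq D',
\end{equation}
and put $\mathbb{A}=\{1/(4q^2) \le |\zeta| \le 1\}$ and $d(\zeta)=\min_j|\zeta-\zeta_j|$. From now on, the constants in $O(\cdot)$ may depend on the objects fixed so far, and they are uniform for $F$ in any bounded subset of $W$. By (\ref{eq_SC}) and Lemma~\ref{lem_var}(i),
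\begin{equation}\label{eq_der}
F'(\zeta)=O\big(d(\zeta)^{-2/3}\big), \quad F''(\zeta)=O\big(d(\zeta)^{-5/3}\big) \quad\mbox{on}\quad \mathbb{A} \setminus \{\zeta_1,\ldots,\zeta_n\}.
\end{equation}
Integration gives
\begin{equation}\label{eq_hoelder}
F(u)-F(v)=O\big(|u-v|^{1/3}\big) \quad\mbox{whenever}\quad [u,v] \subseteq \mathbb{A}.
\end{equation}


\subsection{A triangulated annulus}

On an auxiliary plane with complex variable $w$ we use the coordinates
$$
x_c=\tfrac13\left(1+2\operatorname{Re}\left(\omega^{-c}w\right)\right), \quad c \in \Z_3 .
$$
They satisfy $x_0+x_1+x_2=1$ and $w=x_0+x_1\omega+x_2\omega^2$. The lines on which some $x_c$ is an integer form a regular triangular \emph{grid} of side length $\sqrt3$. We give its vertex $(x_0,x_1,x_2) \in \Z^3$ the colour $x_1+2x_2 \bmod 3$. Let $\e_0,\e_1,\e_2$ be the unit vectors of $\Z^3$. The white faces of the grid are $\{y+\e_0,y+\e_1,y+\e_2\}$, where the \emph{label} $y \in \Z^3$ has coordinate sum $0$. The black faces are $\{y-\e_0,y-\e_1,y-\e_2\}$, where $y$ has coordinate sum $2$. The white face with label $0$ is called \emph{central}. Its vertices are $w=1,\omega,\omega^2$, and it contains the disc $\left\{|w| \le \frac12\right\}$ (see Figure~\ref{fig_grid}).

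\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.35]
\fill[black!20]
  (1,0) -- (1,1.732) -- (-.5,.866) -- cycle
  (1,0) -- (1,-1.732) -- (-.5,-.866) -- cycle
  (-2,0) -- (-.5,.866) -- (-.5,-.866) -- cycle
  (1,0) -- (2.5,.866) -- (2.5,-.866) -- cycle;
\draw
  (1,1.732) -- (-2,0) -- (1,-1.732) -- cycle
  (1,0) -- (-.5,.866) -- (-.5,-.866) -- cycle
  (1,0) -- (2.5,.866) -- (2.5,-.866) -- cycle
  (1,1.732) -- (2.5,.866)
  (1,-1.732) -- (2.5,-.866);
\fill (1,0) circle (.04) (-.5,.866) circle (.04) (-.5,-.866) circle (.04);
\draw
  (1.4,0) node {$\e_0$}
  (-.65,1.05) node {$\e_1$}
  (-.65,-1.05) node {$\e_2$}
  (0,0) node {\scriptsize $(0,0,0)$}
  (1.58,.866) node {\scriptsize $(1,0,-1)$}
  (1.58,-.866) node {\scriptsize $(1,-1,0)$};
\end{tikzpicture}
\end{center}
\caption{The grid near the central face, with labels of white faces.}
\label{fig_grid}
\end{figure}

For an integer $k \ge 1$, the triangle $\Delta_k=\{x_0,x_1,x_2 \le k\}$ consists of $(3k-1)^2$ faces, and $k \le |w| \le 3k$ on its boundary. Let $M$ be a large integer. We say that $\zeta$ lies \emph{over} $w$ if $w=\zeta^{-M}$. For $k \ge 2$, let $Y_k$ be the set of all $\zeta$ over points of $\Delta_k$ that are not interior to the central face. This is a closed annulus, and every ray from the origin meets it in a segment. Lifting the grid turns $Y_k$ into a coloured triangulation with curved edges. The lift preserves orientation, so white faces lie over white ones. All vertices of $Y_k$ lie in the closed unit disc, and those of the outer boundary cycle are
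$$
b_i=\exp\left(\frac{2\pi\mathrm{i}}{3M}\,i\right), \quad i \in \Z/3M\Z .
$$
The vertex $b_i$ has the colour $c=-i \bmod 3$ and lies over $\e_c$.

Next we adapt the outer boundary to $\Omega$. Choose integers $m_1<\ldots<m_n<m_{n+1}=m_1+3M$ such that $b_{m_j}$ has colour $c_j$ and $|b_{m_j}-\zeta_j| \le 2\pi/M$. The part of the boundary from $b_{m_j}$ to $b_{m_{j+1}}$ is called the \emph{$j$th stretch}. Put
$$
B_j=\{b_i: m_j \le i<m_{j+1},\; i \equiv m_j \bmod 3\},
$$
and call the elements of $B_1 \cup \ldots \cup B_n$ \emph{marked}. We take $M$ so large that each $B_j$ has at least two elements. Then each marked vertex has an unmarked neighbour on the boundary.

Let $b_i$ be marked and let $b_{i+\delta}$ be the next marked vertex. If both belong to the same $B_j$, then $\delta=3$. Otherwise $\delta \in \{1,2\}$, because $c_j \ne c_{j+1}$. For every marked $b_i$ we do the following.
\begin{itemize}
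\item If $\delta \ge 2$, we attach a \emph{new face} $b_ib_{i+1}b_{i+2}$ along the edges $b_ib_{i+1}$ and $b_{i+1}b_{i+2}$.
\item If $\delta=3$, we then glue the two consecutive boundary edges $b_ib_{i+2}$ and $b_{i+2}b_{i+3}$ to each other, so that $b_i$ is identified with $b_{i+3}$.
\end{itemize}
The result is a coloured triangulation $X_k$, which is again an annulus. Each set $B_j$ has become a single vertex $a_j$ of colour $c_j$, and the outer boundary cycle of $X_k$ is $a_1,\ldots,a_n$. The new faces are white, because the central face borders on black faces. So $X_k$ and $Y_k$ have the same black faces. We regard functions on the vertices of $X_k$ as functions on the vertices of $Y_k$ that are constant on each $B_j$.

Let $H_k$ be the affine space of discrete holomorphic functions $h$ on $X_k$ with $h(a_j)=\lambda_j$ for all $j$, and let $H_k^0$ be the vector space of those with $h(a_j)=0$ for all $j$.


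\subsection{Separation of sizes}

\begin{lemma}\label{lem_sep}
{\bf (a) } The space $H_k$ is not empty, and the $\Lambda$-valued functions are dense in it.

{\bf (b) } For any two distinct white faces $t,t'$ of $X_k$, the linear forms $s_t$ and $s_{t'}$ are linearly independent on $H_k^0$.
\end{lemma}

\begin{proof}
\emph{(A). Solutions supported in half-planes. } Let $b_i$ have colour $c$. The half-plane $\{x_c \ge 1\}$ meets the central face only in $\e_c$. The points over it form $M$ disjoint homeomorphic copies of it, each containing exactly one vertex of the outer boundary of $Y_k$. Let $E_{i,1}$ be the copy containing $b_i$. For an integer $m \ge 1$, let $E_{i,m}$ be the part of $E_{i,1}$ over $\{x_c \ge m\}$. For a vertex $v$ of $Y_k$ over $x$, we define
$$
\varphi_{i,m}(v)=
\begin{cases}
(-1)^{\kappa+\beta}\dbinom{\kappa+\beta}{\kappa} \;\mbox{ with } \kappa=x_c-m,\; \beta=x_{c+1} & \text{if } v \in E_{i,m},\\[1ex]
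0 & \text{otherwise.}
\end{cases}
$$
As usual, $\binom{r}{\kappa}=r(r-1)\cdots(r-\kappa+1)/\kappa!$ for $\kappa \ge 0$ and $\binom{r}{\kappa}=0$ for $\kappa<0$.

If a face meets $E_{i,m}$, then all of its part over $\{x_c \ge m\}$ lies in $E_{i,m}$, since that part is connected. The vertices of a black face have parameters of the form $(\kappa,\beta)$, $(\kappa-1,\beta)$, $(\kappa,\beta-1)$. So Pascal's rule shows that $\varphi_{i,m}$ is discrete holomorphic on $Y_k$. On the outer boundary it vanishes, except that $\varphi_{i,1}(b_i)=1$. Thus
\begin{equation}\label{eq_H0}
\varphi_{i,m} \in H_k^0 \quad\mbox{unless $m=1$ and $b_i$ is marked.}
\end{equation}

\emph{(B). Proof of (a). } The function $\sum_j \lambda_j\sum_{b_i \in B_j}\varphi_{i,1}$ is $\Lambda$-valued and belongs to $H_k$. The space $H_k^0$ is defined by linear equations with integer coefficients, so it has a basis of integer-valued functions. Their combinations with coefficients in $\Lambda$ are dense in $H_k^0$.

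\emph{(C). No form $s_t$ with $t$ white vanishes on $H_k^0$. } If $t=b_ib_{i+1}b_{i+2}$ is a new face, then $b_{i+1}$ is unmarked and $s_t(\varphi_{i+1,1})=1$. Any other white face $t$ lies over a face with a label $y \ne 0$, and some coordinate $m=y_c$ is positive. Then $t \subseteq E_{i,m}$ for some $b_i$ of colour $c$. With $\beta=y_{c+1}$, the definition gives
\begin{equation}\label{eq_rows}
s_t(\varphi_{i,m+1})=(-1)^\beta, \qquad s_t(\varphi_{i,m})=-(-1)^\beta(\beta+1).
\end{equation}
By (\ref{eq_H0}), the first equation proves the claim.

\emph{(D). Proof of (b). } By (C), it is sufficient to find an element of $H_k^0$ at which exactly one of $s_t,s_{t'}$ vanishes. If both faces are new and $t=b_ib_{i+1}b_{i+2}$, take $\varphi_{i+1,1}$; the vertex $b_{i+1}$ belongs to no other new face. If only $t'$ is new, take the function $\varphi_{i,m+1}$ from (\ref{eq_rows}).

Now let $t,t'$ lie over faces with labels $y,y'$. Let $m \ge 1$ be the largest of the six coordinates, say $m=y_c$, and let $t \subseteq E_{i,m}$ as in (C).

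\emph{Case 1: $t'$ does not meet $E_{i,m+1}$. } Then $\varphi_{i,m+1}$ does the job.

In the remaining cases $y'_c=m$ and $t' \subseteq E_{i,m}$. As $t \ne t'$, the labels $y$ and $y'$ differ in both of the other coordinates.

\emph{Case 2: $\varphi_{i,m} \in H_k^0$. } By (\ref{eq_rows}), the values of $s_t,s_{t'}$ at $\varphi_{i,m+1},\varphi_{i,m}$ form a matrix with determinant $\pm(y_{c+1}-y'_{c+1}) \ne 0$. This proves independence directly.

\emph{Case 3: $m=1$ and $b_i$ is marked. } If a second coordinate of $y$ or of $y'$ equals $1$, then the same coordinate of the other label is at most $0$, and we are in Case~1 after replacing $c$ by that coordinate. Otherwise we may assume that
$$
(y_c,y_{c+1},y_{c+2})=(1,0,-1), \qquad (y'_c,y'_{c+1},y'_{c+2})=(1,-1,0).
$$
So $t$ and $t'$ are the two white faces of $Y_k$ at $b_i$ (see Figure~\ref{fig_grid} for $c=0$). Let $b_{i'}$ be an unmarked boundary neighbour of $b_i$. It lies over $\e_{c+1}$ or $\e_{c+2}$. One of the faces $t,t'$ is disjoint from $E_{i',1}$. The other one meets $E_{i',1}$ in a single vertex, namely the third vertex of the black face at the edge $b_ib_{i'}$, and there $\varphi_{i',1}=\pm1$. So $\varphi_{i',1}$ does the job.
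\end{proof}


\subsection{A solution close to the conformal map\label{subsec_sol}}

For every $h \in H_k$, the outer boundary path is the boundary of $\Omega$. It remains to find one $h$ whose inner boundary path stays in $D'$.

\begin{lemma}\label{lem_sol}
Let $\varepsilon>0$. If $M$ is large enough, then there are $k$ and $h \in H_k$ such that $|s_t(h)|<\varepsilon$ for all faces $t$ of $X_k$, and $p_e(h) \in D'$ for all edges $e$ of the inner boundary cycle of $X_k$.
\end{lemma}

\begin{proof}
Put $N=q^M$, $Y=Y_{N^2}$ and $X=X_{N^2}$. No constant in $O(\cdot)$ will depend on $M$. The vertices $v$ of $Y$ satisfy $1 \ge |v| \ge (3N^2)^{-1/M} \ge 1/(3q^2)$.

A face $t$ of $Y$ is the image of a grid face under a branch $\psi$ of $w^{-1/M}$. Let $r_t \ge \frac12$ be the distance of that grid face from $w=0$. On the grid face we have
\begin{equation}\label{eq_psi}
|\psi'| \le \frac{2}{Mr_t}, \qquad |\psi''| \le \frac{4}{Mr_t^2}.
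\end{equation}
In particular, the vertices of $t$ have mutual distances less than $7/M$, and for large $M$ the straight segments between them lie in $\mathbb{A}$.

\emph{Step 1: An approximate solution. } For $F \in W$ we define $h_F$ on $X$ by
$$
h_F(v)=\ell_{c(v)}(F(v)) \mbox{ for unmarked } v, \qquad h_F(a_j)=\lambda_j(F).
$$
By Lemma~\ref{lem_var}(ii), the first formula also holds for $v \in B_j \cap I_j$. There are only $O(1)$ vertices in $B_j \setminus I_j$. They have distance $O(1/M)$ from $I_j$, so by (\ref{eq_hoelder}) the formula holds for them up to an error $O(M^{-1/3})$. Another application of (\ref{eq_hoelder}) gives
\begin{equation}\label{eq_approx}
p_e(h_F)=F(u)+O\big(M^{-1/3}\big), \qquad s_t(h_F)=O\big(M^{-1/3}\big)
\end{equation}
for every face $t$ of $X$, new or not, every edge $e$ of $t$, and each of the three vertices $u$ of $Y$ that span $t$.

\emph{Step 2: The total error is small. } We claim that
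\begin{equation}\label{eq_error}
\sum_{t \text{ black}} s_t(h_F)^2=O\big(M^{-2/3}\big).
\end{equation}
Select one vertex in each grid face. For a face $t$ of $Y$, let $u_t$ be its vertex over the selected one, and put $d_t=d(u_t)$. For the $M$ faces $t$ over a fixed grid face, the points $u_t$ are the vertices of a regular $M$-gon centred at $0$, and they lie in $\mathbb{A}$. So for $\rho \ge 1/M$ only $O(M\rho)$ of these faces have $d_t \le \rho$. Grouping them by the order of magnitude of $d_t$, we get
\begin{equation}\label{eq_sheets}
\sum_{\substack{t \text{ over a fixed grid face}\\ d_t>14/M}} d_t^{-4/3}=O\bigg(\sum_{\nu=0}^\infty 2^\nu\left(\frac{2^\nu}{M}\right)^{-4/3}\bigg)=O\big(M^{4/3}\big).
\end{equation}
If $d_t \le 14/M$, then $|u_t|^{-M} \le (1-14/M)^{-M}=O(1)$, so $t$ lies over one of $O(1)$ grid faces. Hence there are only $O(1)$ such faces $t$ in all. There are also only $O(1)$ faces of $Y$ with a vertex in some $B_j \setminus I_j$. By (\ref{eq_approx}), these exceptional faces contribute $O(M^{-2/3})$ to (\ref{eq_error}).

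Let $t$ be any other black face, let $u=u_t$, and write $w_v=v^{-M}$. For each vertex $v$ of $t$ we have $d \ge d_t/2$ on $[u,v]$. Taylor's formula, (\ref{eq_der}) and (\ref{eq_psi}) yield
\begin{align*}
F(v) &=F(u)+F'(u)(v-u)+O\big(d_t^{-5/3}M^{-2}r_t^{-2}\big)\\
&=F(u)+F'(u)\psi'(w_u)(w_v-w_u)+O\big(d_t^{-2/3}M^{-1}r_t^{-2}\big).
\end{align*}
The main term has the form $\xi+\eta w_v$ with complex numbers $\xi,\eta$ that depend only on $t$. A black grid face has vertices $w_\ast-\omega^c$ of colours $c_\ast-c$, $c \in \Z_3$, for suitable $w_\ast$ and $c_\ast$. Since
$$
\sum_{c \in \Z_3}\omega^{c-c_\ast}\big(\xi+\eta(w_\ast-\omega^c)\big)=0,
$$
the main term contributes nothing to $s_t(h_F)$. Therefore
$$
s_t(h_F)^2=O\big(d_t^{-4/3}M^{-2}r_t^{-4}\big).
$$
The sum of $r_t^{-4}$ over all non-central grid faces converges, so (\ref{eq_sheets}) implies (\ref{eq_error}).

\emph{Step 3: An exact solution. } Close both boundary cycles of $X$ by caps. On the resulting sphere we apply Lemma~\ref{lem_sphere} with $e_0=a_na_1$, with $\sigma_t=-s_t(h_F)$ for the black faces of $X$, and with $\sigma_t=0$ for the black faces of the caps. We obtain a function $g_F$, linear in $F$, such that $h_F+g_F$ is discrete holomorphic on $X$ and
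\begin{equation}\label{eq_energy}
\sum_t s_t(g_F)^2=O\big(M^{-2/3}\big),
\end{equation}
where the sum runs over all faces of the sphere.

The cap on $a_1,\ldots,a_n$ does not depend on $M$. Applying (\ref{eq_chain}) to its faces, we get $p_{a_ja_{j+1}}(g_F)=O(M^{-1/3})$ and thus $g_F(a_j)=O(M^{-1/3})$ for all $j$. Hence the linear map
$$
W \to \R^n, \quad F \mapsto \big((h_F+g_F)(a_j)\big)_{j=1}^n,
$$
differs from the isomorphism in Lemma~\ref{lem_var}(ii) by an operator of norm $O(M^{-1/3})$. For large $M$ it takes the value $(\lambda_1,\ldots,\lambda_n)$ at some $F$ with
\begin{equation}\label{eq_Ff}
\max_{\mathbb{A}}|F-f|=O\big(M^{-1/3}\big).
\end{equation}
These functions $F$ stay in a bounded subset of $W$, so all previous estimates apply to them. We fix this $F$ and put $g=g_F$ and $h=h_F+g$. The restriction of $h$ to $X_k$ belongs to $H_k$ for $2 \le k \le N^2$. By (\ref{eq_approx}) and (\ref{eq_energy}), $s_t(h)=O(M^{-1/3})$ for all faces of $X$.

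\emph{Step 4: Choice of the inner boundary. } We use a discrete length--area argument. For $N<k \le N^2$, let $\mathcal{R}_k$ be the set of faces of $Y_k$ that are not in $Y_{k-1}$. These faces form a ring that is connected through common edges, and there are $M(18k-15)$ of them. The Cauchy--Schwarz inequality and (\ref{eq_energy}) give
$$
\sum_{N<k \le N^2}\frac{1}{18kM}\bigg(\sum_{t \in \mathcal{R}_k}|s_t(g)|\bigg)^2=O\big(M^{-2/3}\big).
$$
Since $\sum_{N<k \le N^2}\frac1k \ge \log\frac{N}{2} \ge (M-1)\log 2$, we can fix $k \in (N,N^2]$ with
\begin{equation}\label{eq_ring}
\sum_{t \in \mathcal{R}_k}|s_t(g)|=O\big(M^{-1/3}\big).
\end{equation}

Next we connect this ring to the outer boundary. For $\theta \in [0,2\pi)$, let $\mathcal{F}_\theta$ be the set of faces of $Y$ that meet the ray $\{\arg\zeta=\theta\}$. A face $t$ belongs to $\mathcal{F}_\theta$ for a set of angles of measure $O(1/(Mr_t))$. Moreover, $\sum_t r_t^{-2}=O(M\log N)=O(M^2)$, where $t$ runs over the faces of $Y$. Using Cauchy--Schwarz and (\ref{eq_energy}) again, we find
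$$
\int_0^{2\pi}\sum_{t \in \mathcal{F}_\theta}|s_t(g)|\,d\theta=O\bigg(\frac1M\sum_t\frac{|s_t(g)|}{r_t}\bigg)=O\big(M^{-1/3}\big).
$$
Let $j \in \{1,2\}$. The rays meeting the $j$th stretch fill an angle that tends to the length of $I_j$ as $M \to \infty$. So one of them contains no vertex and satisfies
\begin{equation}\label{eq_ray}
\sum_{t \in \mathcal{F}_\theta}|s_t(g)|=O\big(M^{-1/3}\big).
\end{equation}
The set $\mathcal{F}_\theta$ is connected through common edges. It contains a face of $\mathcal{R}_k$ and a face with an edge $e'$ on the $j$th stretch. In $X$, the edge $e'$ ends at $a_j$ or belongs to a new face with vertex $a_j$. In both cases (\ref{eq_energy}) gives
$$
\ell_{c_j}(p_{e'}(g))=g(a_j)+O\big(M^{-1/3}\big)=O\big(M^{-1/3}\big).
$$

Now let $e$ be an edge of the inner boundary of $X_k$. Applying (\ref{eq_chain}) to $\mathcal{F}_\theta \cup \mathcal{R}_k$ and using (\ref{eq_ring}) and (\ref{eq_ray}), we obtain $\ell_{c_j}(p_e(g))=O(M^{-1/3})$ for $j=1,2$. As $c_1 \ne c_2$, this means $p_e(g)=O(M^{-1/3})$. If $u$ is an endpoint of $e$, then (\ref{eq_approx}) and (\ref{eq_Ff}) yield
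$$
p_e(h)=p_e(h_F)+p_e(g)=f(u)+O\big(M^{-1/3}\big).
$$
Here $|u| \le k^{-1/M}<1/q$, so by (\ref{eq_q}) the point $f(u)$ lies in a fixed compact subset of $D'$. Hence $p_e(h) \in D'$ for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_fill}]
We may assume that $\varepsilon$ is smaller than the radius of $D'$. Fix $M$ and $k$ as in Lemma~\ref{lem_sol}. The functions $h \in H_k$ with the two properties stated there form a non-empty open subset of $H_k$. By Lemma~\ref{lem_sep}(b), each of the equations $s_t=0$ and $s_t=\pm s_{t'}$, for distinct white faces $t,t'$, defines a hyperplane in $H_k$. By Lemma~\ref{lem_sep}(a), our open set contains a $\Lambda$-valued function $h$ outside these finitely many hyperplanes. If $\Lambda=\R$, we can also avoid the hyperplanes $s_t=\pm\sigma$ for countably many given numbers $\sigma$, as their union has measure zero. The sets $T_t(h)$, $t$ white, are then $\Lambda$-triangles of pairwise different sizes less than $\varepsilon$.

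The outer boundary path of $h$ is $z_1\ldots z_nz_1$, the image of the unit circle under $f$. It has winding number $1$ on $\Omega$ and $0$ outside $P$. The inner boundary path lies in $D'$. By Lemma~\ref{lem_wind}, a point outside $D'$ and outside finitely many lines belongs to exactly one of our triangles if it lies in $P$, and to none otherwise.

Discard the triangles that meet $D'$. The others form a packing inside $P$. The discarded triangles and $D'$ lie in a closed disc $D'' \subseteq D$. So the remaining triangles cover a dense subset of $P \setminus D''$, and hence all of $P \setminus D$.
\end{proof}


\subsection{Pushing the gaps to infinity\label{subsec_push}}

Suppose that $A$ has a tiling by compact convex polygons that is locally finite in $A$. Call two tiles \emph{adjacent} if they share a segment. The adjacency graph has finite degrees. Two tiles lie in the same component of this graph if and only if their interiors lie in the same component of $\INT A$, because a path in $\INT A$ meets only finitely many tiles and can be moved off their vertices. A component of the graph is finite if and only if the corresponding component of $\INT A$ is contained in a compact subset of $A$.

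We call $A$ \emph{$\Lambda$-polygonal} if it has a tiling by $\Lambda$-cells that is locally finite in $A$. Such a set is \emph{open-ended} if no component of $\INT A$ is contained in a compact subset of $A$, that is, if all components of the adjacency graph are infinite.

For a finite packing $\mathcal{P}$ of $\Lambda$-triangles in a $\Lambda$-polygonal set $A$, let $A \ominus \mathcal{P}$ be the closure of $A \setminus \bigcup\mathcal{P}$ relative to $A$. Cutting the cells along the lines that bound the triangles, we see that $A \ominus \mathcal{P}$ is again $\Lambda$-polygonal. Its interior is $(\INT A) \setminus \bigcup\mathcal{P}$.

\begin{lemma}\label{lem_push}
Let $A$ be $\Lambda$-polygonal and open-ended, let $K \subseteq A$ be compact and let $\varepsilon>0$. Then there is a finite perfect packing $\mathcal{P}$ of $\Lambda$-triangles in $A$, of sizes less than $\varepsilon$, such that $A \ominus \mathcal{P}$ is open-ended and disjoint from $K$. If $\Lambda=\R$, the sizes can be chosen outside any given countable set.
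\end{lemma}

\begin{proof}
Delete from the adjacency graph the finitely many cells that meet $K$. Every finite component of the remaining graph is adjacent to a deleted cell, so there are only finitely many such components. Let $\mathcal{K}$ be the finite set consisting of their cells and the deleted ones. Then every cell outside $\mathcal{K}$ is connected to infinitely many others by paths that avoid $\mathcal{K}$.

Let $P_1,\ldots,P_r$ be the unions of the cells in the individual components of $\mathcal{K}$. Each $P_i$ has connected interior and shares a segment with some cell $Q_i \notin \mathcal{K}$. As $Q_i \cap K=\emptyset$, there is an open disc $V_i$ of some radius $\varrho_i$, with one half in $P_i$ and the other half in $Q_i$, such that the concentric closed disc of radius $2\varrho_i$ misses $K$.

For $i=1,\ldots,r$ in turn, apply Proposition~\ref{prop_fill} to $P_i$ and a disc inside $V_i \cap P_i$, using sizes smaller than $\varepsilon$, than $\varrho_i$ and than all sizes used before, and avoiding the given countable set if $\Lambda=\R$. Then discard the triangles that meet $V_i$. Let $\mathcal{P}$ consist of all remaining triangles.

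Let $U_i$ be the union of $V_i$ and the interiors of the triangles discarded from $P_i$. This is a connected open subset of $(\INT A) \setminus \bigcup\mathcal{P}$ that meets $\INT Q_i$. Its closure contains $P_i \setminus \bigcup\mathcal{P}$ and misses $K$. The set $A \ominus \mathcal{P}$ is covered by these closures and by the cells outside $\mathcal{K}$, so it misses $K$. It follows also that every component of its interior contains the interior of some cell outside $\mathcal{K}$, and hence the interiors of infinitely many cells. Such a component lies in no compact subset of $A$.
\end{proof}

\begin{proposition}\label{prop_general}
Let $A$ be $\Lambda$-polygonal and open-ended, and let $\varepsilon>0$. Then $A$ has a perfect tiling by $\Lambda$-triangles of sizes less than $\varepsilon$ that is locally finite in $A$. If $\Lambda=\R$, the sizes can be chosen outside any given countable set.
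\end{proposition}

\begin{proof}
Enumerate the cells of $A$ as $Q_1,Q_2,\ldots$ and put $A_0=A$. In step $k$, apply Lemma~\ref{lem_push} to $A_{k-1}$ and the compact set $A_{k-1} \cap Q_k$, using admissible sizes that are smaller than all sizes used before. This gives a packing $\mathcal{P}_k$, and we put $A_k=A_{k-1} \ominus \mathcal{P}_k$.

The union of all $\mathcal{P}_k$ is a perfect packing in $A$. A point $z \in Q_k$ does not lie in $A_k$, so it is covered by $\mathcal{P}_1 \cup \ldots \cup \mathcal{P}_k$. Since $A_k$ is closed in $A$ and contains all later triangles, some neighbourhood of $z$ meets none of those.
\end{proof}


\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Clearly (iii) implies (ii). For a tiling as in (i) or (ii), the adjacency graph is connected because $\INT A$ is, and it is infinite because $A$ is not compact. Adjacent equilateral triangles are aligned, so (ii) implies (i). If (i) holds, then a rotated copy of $A$ is $\R$-polygonal and open-ended, and Proposition~\ref{prop_general} gives (iii).
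\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_convex}]
Each listed set is cut by a suitably oriented regular triangular grid into polygons as in Theorem~\ref{thm_main}(i). Being closed, it has a locally finite perfect tiling.

Conversely, let a convex set $C$ have a locally finite perfect tiling with at least two tiles. Then $C$ is closed, and it is unbounded by Theorem~\ref{thm_old}(a). All tiles are aligned, so the boundary of $C$ is polygonal with inner angles $\frac{\pi}{3}$ and $\frac{2\pi}{3}$ only. The exterior angles of an unbounded convex set add up to at most $\pi$. This leaves exactly the listed cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sizes}]
Cyclic groups are excluded by Theorem~\ref{thm_old}(b). If $\Lambda$ is not cyclic, then it is dense. Place $C$ so that its boundary lies on lines $\{\ell_c=0\}$. Then $C$ is tiled by a grid of $\Lambda$-triangles and is open-ended. Enumerate $\Lambda \cap (0,\infty)$ as $\sigma_1,\sigma_2,\ldots$

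We run the proof of Proposition~\ref{prop_general} with one addition. If the size $\sigma_k$ has not been used before step $k$, we first place a $\Lambda$-triangle $T$ of this size in $\INT A_{k-1}$ and replace $A_{k-1}$ by $A_{k-1} \ominus \{T\}$. This is possible because $C \setminus A_{k-1}$ is bounded, so that $A_{k-1}$ contains arbitrarily large discs. The new set is still open-ended, since a domain remains connected when a closed triangle contained in it is removed. The resulting tiling is locally finite, and every $\sigma_k$ occurs in it exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_further}]
We take $\Lambda=\R$ and assume, after a rotation, that the given triangles are $\R$-triangles.

(a) Let $A$ be the closure of the complement of the union of the packing. Cut each triangle of a regular grid along the lines bounding the finitely many given triangles that meet it. This shows that $A$ is $\R$-polygonal. Its interior is the complement of the union of the packing, so $A$ is open-ended. Apply Proposition~\ref{prop_general}, avoiding the countably many sizes of the given triangles.

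(b) Start from a regular grid of unit triangles and subdivide it repeatedly by halving the sides. Consider those triangles of all generations that lie in $U$ and whose size is at most their distance from $\R^2 \setminus U$. The maximal ones form a tiling of $U$ (a Whitney decomposition). Near any point of $U$ their sizes are bounded below, so this tiling is locally finite in $U$. No component of $U$ lies in a compact subset of $U$, and Proposition~\ref{prop_general} applies.

(c) Choose an $\R$-triangle $T \subseteq \INT P$ with vertex $z$, and put $A=(P \ominus \{T\}) \setminus \{z\}$. Intersecting the cells of $P \ominus \{T\}$ with a Whitney decomposition of $\R^2 \setminus \{z\}$, we see that $A$ is $\R$-polygonal. Its interior $(\INT P) \setminus T$ is connected and has the point $z \notin A$ in its closure, so $A$ is open-ended. Tile $A$ according to Proposition~\ref{prop_general} by triangles smaller than $T$, and add $T$.
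\end{proof}


\begin{thebibliography}{99}

\bibitem{bishop2021}
C.~J. Bishop and L.~Rempe, \emph{Non-compact Riemann surfaces are equilaterally triangulable}, arXiv:2103.16702.

\bibitem{brooks1940}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone and W.~T. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. \textbf{7} (1940), 312--340.

\bibitem{buchman1981}
E.~Buchman, \emph{The impossibility of tiling a convex region with unequal equilateral triangles}, Amer. Math. Monthly \textbf{88} (1981), 748--753.

\bibitem{croft1991}
H.~T. Croft, K.~J. Falconer and R.~K. Guy, \emph{Unsolved problems in geometry}, Springer, New York, 1991.

\bibitem{drapal2010}
A.~Dr\'apal, C.~H\"am\"al\"ainen and V.~Kala, \emph{Latin bitrades, dissections of equilateral triangles, and abelian groups}, J. Combin. Des. \textbf{18} (2010), 1--24; arXiv:0907.1789.

\bibitem{driscoll2002}
T.~A. Driscoll and L.~N. Trefethen, \emph{Schwarz--Christoffel mapping}, Cambridge University Press, Cambridge, 2002.

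\bibitem{dynnikov2003}
I.~A. Dynnikov and S.~P. Novikov, \emph{Geometry of the triangle equation on two-manifolds}, Mosc. Math. J. \textbf{3} (2003); arXiv:math-ph/0208041.

\bibitem{gruenbaum1987}
B.~Gr\"unbaum and G.~C. Shephard, \emph{Tilings and patterns}, Freeman, New York, 1987.

\bibitem{henle2008}
F.~V. Henle and J.~M. Henle, \emph{Squaring the plane}, Amer. Math. Monthly \textbf{115} (2008), 3--12.

\bibitem{klaassen1995}
B.~Klaassen, \emph{Infinite perfekte Dreieckszerlegungen auch f\"ur gleichseitige Dreiecke}, Elem. Math. \textbf{50} (1995), 116--121.

\bibitem{pach2018}
J.~Pach and G.~Tardos, \emph{Tiling the plane with equilateral triangles}, arXiv:1805.08840.

\bibitem{richter2012}
C.~Richter, \emph{Tiling by incongruent equilateral triangles without requiring local finiteness}, Elem. Math. \textbf{67} (2012), 157--163.

\bibitem{richter2018}
C.~Richter, \emph{Tiling by incongruent equilateral triangles without requiring local finiteness, Part~II}, Elem. Math. \textbf{73} (2018), 15--22.

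\bibitem{richter-wirth}
C.~Richter and M.~Wirth, \emph{Tilings of convex sets by mutually incongruent equilateral triangles contain arbitrarily small tiles}, Discrete Comput. Geom. \textbf{63} (2020); arXiv:1711.08903.

\bibitem{scherer1983}
K.~Scherer, \emph{The impossibility of a tessellation of the plane into equilateral triangles whose sidelengths are mutually different, one of them being minimal}, Elem. Math. \textbf{38} (1983), 1--4.

\bibitem{tutte1948}
W.~T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\bibitem{tuza1991}
Z.~Tuza, \emph{Dissections into equilateral triangles}, Elem. Math. \textbf{46} (1991), 153--158.

\end{thebibliography}

\end{document}
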